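\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\OO}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bk}{\Bbbk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Byk}{\mathrm{Byk}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\title[A short proof of the generalized Bykovski\u{\i} presentation]{A short proof of the generalized Bykovski\u{\i} presentation for the Gaussian and Eisenstein integers}
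\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kupers, Miller, Patzt and Wilson proved that Bykovski\u{\i}'s presentation of the Steinberg module is valid over the Gaussian and Eisenstein integers, and deduced a vanishing theorem for cohomology in codimension one. We give a short proof of both results. The presentation follows from a leading-term argument and one inequality in the complex plane, with no connectivity theorems and no case distinction between the two rings.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cohomology}
This paper concerns the high-degree cohomology of linear groups over two number rings. Throughout, $\OO$ is either the Gaussian integers $\Z[i]$ or the Eisenstein integers $\Z[e^{\pi i/3}]$, and $K\subset\C$ is its field of fractions. By Borel--Serre \cite{BS}, the groups $\SL_n(\OO)$ and $\GL_n(\OO)$ have virtual cohomological dimension
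\[\nu_n=n^2-n.\]

Lee--Szczarba \cite{LS} showed that, for $n\geq2$, the rational cohomology of $\SL_n$ of a Euclidean number ring is zero in the virtual cohomological dimension. Vanishing one degree lower was proved for $\Z$ by Church--Putman \cite{CP}, and for $\OO$ by Kupers--Miller--Patzt--Wilson \cite[Theorem A]{KMPW}. We reprove the latter result.

\begin{atheorem}\label{thmA}
Let $\bk$ be a ring in which $(n+1)!$ is invertible, for example $\Q$. Then
\begin{align*}
H^{\nu_n-1}(\GL_n(\OO);\bk)&=0\qquad\text{if } n\geq 2,\\
H^{\nu_n-1}(\SL_n(\OO);\bk)&=0\qquad\text{if } n\geq 3.
\end{align*}
\end{atheorem}

This includes all the coefficient rings allowed in \cite{KMPW}, where $(2n+1)!$ is inverted unless $n\equiv 1 \pmod 4$.

\subsection{Steinberg modules}
Duality turns Theorem~\ref{thmA} into a statement about Steinberg modules. Let $V$ be a $K$-vector space of dimension $n\geq 1$. Its \emph{Tits building} is the simplicial complex of flags of nonzero proper subspaces, and the \emph{Steinberg module} $\St(V)$ is the reduced integral homology of this complex in degree $n-2$.

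Let $L$ be a free $\OO$-module of rank $n$ and put $V=L\otimes_\OO K$. The abelian group $\Byk(L)$ has one generator $[v_1,\dots,v_n]$, called a \emph{symbol}, for each ordered basis of $L$. Its relations are:
\begin{enumerate}
\item[(R1)] permuting the entries of a symbol multiplies it by the sign of the permutation;
\item[(R2)] multiplying an entry by a unit of $\OO$ leaves the symbol unchanged;
\item[(R3)] $[v_1,v_2,v_3,\dots,v_n]-[v_1+v_2,v_2,v_3,\dots,v_n]+[v_1+v_2,v_1,v_3,\dots,v_n]=0$.
\end{enumerate}
Apartment classes satisfy these relations \cite[\S2]{AR}, so there is a $\GL(L)$-equivariant map $\alpha\colon\Byk(L)\to\St(V)$ taking each symbol to its apartment class; the formula is \eqref{eq:apartment} below. Over $\Z$, the corresponding map is an isomorphism by a theorem of Bykovski\u{\i} \cite{Byk}. Our main purpose is to give a simple proof of \cite[Theorem B]{KMPW}.

\begin{atheorem}\label{thmB}
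For every free $\OO$-module $L$ of rank $n\geq1$, the map $\alpha\colon\Byk(L)\to\St(V)$ is an isomorphism of $\Z[\GL(L)]$-modules.
\end{atheorem}

The idea is to well-order the lines of $V$ according to the size of one coordinate. Every symbol then has a largest line. We show that, modulo symbols with smaller largest line, those with largest line $\ell$ satisfy the relations (R1)--(R3) of the quotient by $\ell$. By induction on $n$, they are therefore detected by a residue map $\St(V)\to\St(V/\ell)$.

The proof of Theorem~\ref{thmB} is self-contained. In particular it includes surjectivity, which is originally due to Ash--Rudolph \cite{AR}. For Theorem~\ref{thmA} we also quote Borel--Serre duality.

\subsection{Earlier proofs}
Following Church--Putman \cite{CP}, the proof in \cite{KMPW} shows that complexes of augmented partial frames are Cohen--Macaulay. It uses Maazen's connectivity theorem \cite{Maa}, a non-simplicial retraction of links, and a four-step homotopy, and it reaches the Steinberg module through a spectral sequence. None of this is needed here. We do not reprove the Cohen--Macaulay theorem, which has other applications, or the negative results of \cite{KMPW} for other rings.

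The closest earlier argument is due to Charlton--Radchenko--Rudenko \cite[\S4.3]{CRR}. They gave an elementary proof of the theorems of Ash--Rudolph and Bykovski\u{\i} over $\Z$, inspired by Milnor's calculation of the $K$-theory of a rational function field \cite[\S2]{Mil}. Our induction also follows Milnor's pattern, in which one filters and identifies the quotients by residues, and the credit for applying that pattern to Steinberg modules is theirs. Inducting on the size of one coordinate is already the method of \cite{Maa,CP}.

Our contribution is to run such an induction over $\OO$ with very little arithmetic. The arithmetic in \cite[\S2]{KMPW} consists of four lemmas about the unit disc, three of which are proved by examining regions of the plane ring by ring. We replace those arguments by one inequality, Lemma~\ref{lem:exchange}. The remaining lemma of \cite{KMPW} breaks ties between vectors of equal size. Well-ordering the lines lets us drop it, together with the reduction step that it serves.

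\setcounter{tocdepth}{1}
\tableofcontents

\section{Two properties of the Gaussian and Eisenstein integers}\label{sec:arith}

In this section we prove the two facts about division with remainder that we need. The ring $\OO$ is a lattice in $\C$, and $|d|^2$ is an integer for every $d\in\OO$. The units are the elements of modulus $1$, namely the fourth or the sixth roots of unity. Hence every nonzero complex number makes an angle of at most $\pi/4$ with some unit.

\begin{lemma}\label{lem:exchange}
Let $a,b\in\C$ with $|b-a|\geq\sqrt2$. There is a unit $u$ such that $|b-a-u|<|b-a|$ and
\[|a+u|^2+|b-u|^2\leq|a|^2+|b|^2.\]
The last inequality is strict if $|b-a|>\sqrt2$.
\end{lemma}

\begin{proof}
Let $u$ make an angle of at most $\pi/4$ with $b-a$, and put $c=\operatorname{Re}\big((b-a)\bar u\big)$. Then $c\geq|b-a|/\sqrt2\geq1$, and
\[|b-a-u|^2=|b-a|^2+1-2c,\qquad |a+u|^2+|b-u|^2=|a|^2+|b|^2+2-2c.\qedhere\]
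\end{proof}

The statement of the next lemma is from \cite[\S2]{KMPW}. The one after it slightly strengthens another lemma there, by allowing points on the unit circle.

\begin{lemma}\label{lem:sum}
Any two cosets $\Lambda_1,\Lambda_2$ of $\OO$ in $\C$ have representatives $z_1,z_2$ such that $z_1$, $z_2$ and $z_1+z_2$ all have modulus less than $1$.
\end{lemma}

\begin{proof}
Put $\Lambda_3=-(\Lambda_1+\Lambda_2)$. Among all triples $z_j\in\Lambda_j$ with $z_1+z_2+z_3=0$, choose one minimizing $|z_1|^2+|z_2|^2+|z_3|^2$; this is possible because $\OO$ is a lattice. Adding a unit to one entry and subtracting it from another gives a competing triple, so Lemma~\ref{lem:exchange} forces $|z_j-z_k|\leq\sqrt2$ for all $j,k$. Therefore
\[3|z_1|=|(z_1-z_2)+(z_1-z_3)|\leq2\sqrt2<3.\]
The same bound holds for $z_2$ and for $z_3=-(z_1+z_2)$.
\end{proof}

In particular $\OO$ is Euclidean, and so it is a principal ideal domain.

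\begin{lemma}\label{lem:path}
Let $\Lambda$ be a coset of $\OO$ in $\C$, and suppose that
\[\{z\in\Lambda : |z|<1\}\subseteq S\subseteq\{z\in\Lambda : |z|\leq1\}.\]
Then $S$ is nonempty, and any two of its points are joined by a finite sequence in $S$ whose consecutive terms differ by units.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sum}, $S$ contains a point of modulus less than $1$. It is therefore enough to join $a,b\in S$ when at least one of them has modulus less than $1$. We induct on the integer $|b-a|^2$. If it is at most $1$, then $b-a$ is zero or a unit. Otherwise, the unit $u$ of Lemma~\ref{lem:exchange} satisfies
\[|a+u|^2+|b-u|^2\leq|a|^2+|b|^2<2.\]
So $a+u$ or $b-u$ has modulus less than $1$, and hence lies in $S$. Since $|b-a-u|<|b-a|$, the inductive hypothesis applies to the pair $(a+u,b)$ or $(a,b-u)$, respectively.
\end{proof}

\section{Residues and leading lines}

In this section we compare $\St(V)$ and $\Byk(L)$ with their counterparts in rank one less. Let $L$ be a free $\OO$-module of rank $n\geq2$, and let $V=L\otimes_\OO K$. A \emph{line} is a one-dimensional subspace $\ell$ of $V$. The intersection $L\cap\ell$ is generated by a primitive vector, unique up to a unit, and $L_\ell\coloneqq L/(L\cap\ell)$ is a free module of rank $n-1$ spanning $V/\ell$.

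\subsection{Residues}
The Tits building has dimension $n-2$, so $\St(V)$ is its group of top-dimensional cycles. Explicitly, an element of $\St(V)$ is a finite $\Z$-linear combination of complete flags
\[0=V_0\subset V_1\subset\dots\subset V_n=V\]
with the following property: for each $0<k<n$, if all terms except $V_k$ are fixed, then the coefficients of the resulting flags sum to zero. The apartment class of a basis is
\begin{equation}\label{eq:apartment}
\alpha[v_1,\dots,v_n]=\sum_{\sigma\in S_n}\sgn(\sigma)\,\big(0\subset\langle v_{\sigma(1)}\rangle\subset\langle v_{\sigma(1)},v_{\sigma(2)}\rangle\subset\dots\subset V\big).
\end{equation}
These descriptions also hold in dimension one, where there is a single flag and the Steinberg module is $\Z$.

\begin{definition}
The \emph{residue} at a line $\ell$ is the map $\partial_\ell\colon\St(V)\to\St(V/\ell)$ that discards the flags with $V_1\neq\ell$ and divides the remaining flags by $\ell$.
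\end{definition}

The result is a cycle, since its cycle condition at $k$ is the original cycle condition at $k+1$. Writing $\bar v$ for the image of $v$ in $L_\ell$, we read off from \eqref{eq:apartment} that
\begin{equation}\label{eq:residue}
\partial_\ell\,\alpha[v_1,\dots,v_n]=
\begin{cases}
\alpha[\bar v_2,\dots,\bar v_n]&\text{if } v_1\in\ell,\\
0&\text{if no $v_j$ lies in $\ell$.}
\end{cases}
\end{equation}

The following standard fact is a chain-level form of a step in Quillen's proof of the Solomon--Tits theorem \cite{Qui}. It is used only for surjectivity.

\begin{lemma}\label{lem:detect}
Let $H\subset V$ be a hyperplane. Every nonzero $z\in\St(V)$ has a nonzero residue at some line not contained in $H$.
\end{lemma}

\begin{proof}
For a complete flag, let $k<n$ be the largest index with $V_k\subseteq H$. Among the flags occurring in $z$, choose one for which $k$ is smallest. Suppose $k>0$. By the cycle condition, $z$ contains a second flag that differs from this one only in its $k$th term $V_k'$. As $V_{k+1}\cap H=V_k$, we have $V_k'\not\subseteq H$, contrary to our choice. So $k=0$. Thus $V_1\not\subseteq H$, and $\partial_{V_1}z\neq0$.
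\end{proof}

\subsection{Leading lines}
Choose a basis of $L$ and let $f\colon L\to\OO$ be the last coordinate. The \emph{height} of a line is the nonnegative integer $|f(w)|^2$, where $w$ is a primitive vector spanning it. The lines of height zero are those contained in the hyperplane spanned by $\ker f$. Enumerate the countably many lines of each height, and order all lines first by height and then by this enumeration. This gives a well-ordering $\prec$.

\begin{definition}
Let $F_{\preceq\ell}\subseteq\Byk(L)$ be the subgroup generated by the symbols all of whose entries span lines $\preceq\ell$. Define $F_{\prec\ell}$ likewise, using lines $\prec\ell$.
\end{definition}

If $\ell$ has height zero then $F_{\preceq\ell}=0$, because $\ker f$ contains no basis of $L$. The next proposition handles all other lines and is the heart of the proof.

\begin{proposition}\label{prop:key}
Let $\ell$ be a line of positive height. There is a surjective homomorphism
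\[s_\ell\colon\Byk(L_\ell)\longrightarrow F_{\preceq\ell}/F_{\prec\ell}\]
such that $\partial_\ell\,\alpha(x)=\alpha(y)$ whenever $x\in F_{\preceq\ell}$ represents $s_\ell(y)$.
\end{proposition}

\begin{proof}
Let $w$ generate $L\cap\ell$, and put $t(v)=f(v)/f(w)$. The lifts to $L$ of a primitive vector of $L_\ell$ are primitive, and since $t(v+rw)=t(v)+r$, the function $t$ identifies them with a coset of $\OO$ in $\C$. Call such a lift \emph{low} if it spans a line $\prec\ell$. By the definition of the ordering,
\[|t(v)|<1\quad\Longrightarrow\quad v\text{ is low}\quad\Longrightarrow\quad|t(v)|\leq1.\]
So Lemma~\ref{lem:path} applies: low lifts exist, and any two are connected through low lifts by repeatedly adding unit multiples of $w$. Given a basis $\bar v_2,\dots,\bar v_n$ of $L_\ell$, choose low lifts $v_2,\dots,v_n$ and set
\[s_\ell[\bar v_2,\dots,\bar v_n]=[w,v_2,\dots,v_n]\pmod{F_{\prec\ell}}.\]

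\medskip\noindent\textbf{Claim: the choice of low lifts does not matter.}
By the above and (R1), it suffices to replace $v_2$ by a low lift $v_2+uw$ with $u$ a unit. Relation (R3) for the basis $uw,v_2,\dots,v_n$, combined with (R1) and (R2), gives
\[[w,v_2,v_3,\dots,v_n]-[w,v_2+uw,v_3,\dots,v_n]=[v_2+uw,v_2,v_3,\dots,v_n].\]
Every entry on the right is low, so the right side lies in $F_{\prec\ell}$.

\medskip\noindent\textbf{Claim: $s_\ell$ respects the relations.}
This is clear for (R1). It holds for (R2) because unit multiples of low vectors are low. Relation (R3) occurs in $\Byk(L_\ell)$ only if $n\geq3$. In that case, use Lemma~\ref{lem:sum} to choose the lifts $v_2,v_3$ so that $v_2$, $v_3$ and $v_2+v_3$ are all low. The left side of the relation is then sent to
\[[w,v_2,v_3,\dots]-[w,v_2+v_3,v_3,\dots]+[w,v_2+v_3,v_2,\dots].\]
After moving $w$ to the third position, this vanishes by (R3) in $\Byk(L)$.

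\medskip
Thus $s_\ell$ is a homomorphism. The group $F_{\preceq\ell}/F_{\prec\ell}$ is generated by symbols with one entry in $\ell$ and all other entries low. By (R1) and (R2), each of these is $\pm[w,v_2,\dots,v_n]$ with the $v_j$ low, so $s_\ell$ is surjective. Finally, \eqref{eq:residue} shows that $\partial_\ell\,\alpha$ vanishes on $F_{\prec\ell}$ and takes $[w,v_2,\dots,v_n]$ to $\alpha[\bar v_2,\dots,\bar v_n]$. This gives the last assertion.
\end{proof}

\section{The presentation and the vanishing theorem}

We now deduce the two theorems of the introduction.

\subsection{The presentation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We induct on $n$. For $n=1$, both groups are $\Z$ and $\alpha$ takes a generator to a generator. Let $n\geq2$, and assume that $\alpha$ is bijective for every $L_\ell$.

\medskip\noindent\textbf{Injectivity.}
Let $x\in\Byk(L)$ be nonzero, and let $\ell$ be the least line with $x\in F_{\preceq\ell}$. Then $\ell$ has positive height and $x\notin F_{\prec\ell}$. By Proposition~\ref{prop:key}, $x$ represents $s_\ell(y)$ for some $y$, which must be nonzero. Hence $\partial_\ell\,\alpha(x)=\alpha(y)\neq0$, and so $\alpha(x)\neq0$.

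\medskip\noindent\textbf{Surjectivity.}
A nonzero $z\in\St(V)$ has only finitely many nonzero residues. By Lemma~\ref{lem:detect}, there is a largest line $\ell$ with $\partial_\ell z\neq0$, and it has positive height. If $\alpha$ is not surjective, choose $z$ outside its image with $\ell$ as small as possible. Write $\partial_\ell z=\alpha(y)$, and let $x\in F_{\preceq\ell}$ represent $s_\ell(y)$. The residue of $z-\alpha(x)$ vanishes at $\ell$ by Proposition~\ref{prop:key}, and at every larger line by \eqref{eq:residue}. But $z-\alpha(x)$ is also outside the image of $\alpha$, contradicting the choice of $z$.
\end{proof}

\begin{remark}
With $\mathbb{R}$ in place of $\C$, the same proof gives Bykovski\u{\i}'s theorem for $\Z$.
\end{remark}

\subsection{Vanishing of cohomology}
The passage from the presentation to cohomology is the argument of \cite{CP,KMPW}, which we include for completeness. In this subsection, $G$ is either $\GL_n(\OO)$ with $n\geq2$ or $\SL_n(\OO)$ with $n\geq3$.

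\begin{proposition}\label{prop:H1}
If $3$ and $n!$ are invertible in the ring $\bk$, then $H_1(G;\St(K^n)\otimes\bk)=0$.
\end{proposition}

\begin{proof}
Let $P$ be the $\bk$-module generated by the symbols of $\OO^n$ subject only to (R1) and (R2). Theorem~\ref{thmB} gives an exact sequence of $G$-modules
\[0\longrightarrow R\longrightarrow P\longrightarrow\St(K^n)\otimes\bk\longrightarrow0,\]
where $R$ is generated by the left sides $r(v_1,\dots,v_n)$ of (R3). It suffices to prove that $H_1(G;P)$ and $H_0(G;R)$ are zero.

The module $P$ is a direct sum of copies of $\bk$, one for each unordered decomposition of $\OO^n$ into summands of rank one. The group $G$ permutes these transitively. A stabilizer has order dividing $|\OO^\times|^n\,n!$, which is invertible in $\bk$. So $H_1(G;P)=0$ by Shapiro's lemma.

Given a basis $v_1,\dots,v_n$, let $g$ exchange $v_1$ and $v_2$ and fix the other basis vectors, except that $gv_3=-v_3$ when $G=\SL_n(\OO)$. Then $g\in G$, and (R1) and (R2) show that $g$ negates $r(v_1,\dots,v_n)$. Since $2$ is invertible, $H_0(G;R)=0$.
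\end{proof}

We use duality in the following form. If the order of every finite subgroup of $G$ is invertible in $\bk$, then
\begin{equation}\label{eq:duality}
H^{\nu_n-j}(G;\bk)\cong H_j(G;\St(K^n)\otimes\bk)\qquad\text{for all } j.
\end{equation}
This is due to Borel--Serre \cite[\S11.4]{BS}; see \cite[Chapter X]{Bro} for groups with torsion. For $\GL_n$ of a general number ring, the dualizing module is twisted by a power of the sign of the norm of the determinant \cite{PS}. Norms from $K$ are nonnegative, so there is no twist here.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Suppose that $G$ has an element of prime order $p\geq5$. The field $K$ is ramified at $2$ or $3$, so it is not contained in $\Q(e^{2\pi i/p})$, and the $p$th cyclotomic polynomial is irreducible over $K$. This polynomial therefore divides the characteristic polynomial of the element, giving $p\leq n+1$. The primes $2$ and $3$ are also at most $n+1$. Hence every finite subgroup of $G$ has order invertible in $\bk$, and the theorem follows from \eqref{eq:duality} with $j=1$ and Proposition~\ref{prop:H1}.
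\end{proof}

\section{Open questions}

Two questions lie beyond the argument given here. The first concerns other rings. The analogue of Theorem~\ref{thmB} fails for Euclidean quadratic number rings that are not additively generated by units \cite[Theorem C]{KMPW}. Br\"uck--Miller--Piterman \cite[Remark 1.4]{BMP} show that it also fails for the integers of $\Q(\sqrt{29})$, which are Euclidean and are generated by units.

\begin{question}
Do (R1)--(R3) present the Steinberg module in every rank for any number ring other than $\Z$ and the two rings considered here?
\end{question}

The second concerns higher codimension. It is conjectured in \cite[\S5]{KMPW} that $H^{\nu_n-j}(\SL_n(\OO);\Q)=0$ whenever $j<n-1$. The corresponding statement for $\Z$ is known for $j=2$ \cite{BMPSW}, and Deng \cite{Den} has announced a proof for all $j$.

\begin{question}
Can leading lines be used to find the relations among the relations (R3), and so to prove that $H^{\nu_n-2}(\SL_n(\OO);\Q)=0$ for $n\geq4$?
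\end{question}

\end{document}
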